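\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\gh}{\mathbf{h}}
\newcommand{\gQ}{\mathbf{Q}}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\gt}{\mathbf{t}}
\newcommand{\bg}{{\boldsymbol{\gamma}}}
\newcommand{\bt}{{\boldsymbol{\theta}}}
\newcommand{\bG}{{\boldsymbol{\Gamma}}}
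\newcommand{\et}{^{\star}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Robust regression without a logarithmic factor]{Robust regression in exponential families without a logarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $n$ independent pairs $(W_i,Y_i)$ with arbitrary distributions, we estimate the conditional distributions of the $Y_i$ by means of a one-parameter exponential family and a class of regression functions. For a class of VC-dimension $V$, Baraud and Chen bounded a Hellinger-type loss by an approximation term plus a term of order $V\log(n/V)$. We replace the latter by the optimal order $d$ when the class is convex of dimension $d$ and the log-likelihood is concave. This covers all generalized linear models with canonical link. The constants are numerical, the deviations are exponential, and nothing is assumed about the covariates or the size of the parameter. The estimator is new, and this is needed: we show that a $\rho$-estimator may lose the logarithm in logit regression. We also show that no estimator avoids the logarithm over general VC-subgraph classes. The result extends to model selection, and gives the rate $d/n$ for robust density estimation in any $d$-dimensional model with a concave log-likelihood. The proofs rely on Helly's theorem and a counting argument in place of entropy bounds.
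\end{abstract}

\maketitle

\section{Introduction}
The question studied in this paper already arises in the most familiar generalized linear model.

\begin{exa}[Logit regression]\label{exa-logit}
We observe $n$ independent copies of a pair $(W,Y)\in\R^d\times\{0,1\}$ such that
\[
\P[Y=1|W=w]=\frac{1}{1+\exp[-\langle\beta\et,w\rangle]}.
\]
Nothing is known about the distribution of $W$ or the size of $\beta\et$. We want to recover the conditional distribution of $Y$, the error being the squared Hellinger distance averaged over $W$.
\end{exa}

For a fixed $\beta\et$ and a fixed regular design, the maximum likelihood estimator has an error of order $d/n$ as $n$ grows. Uniformly over $\beta\et$ and the design, the best bound we know of is $(d/n)\log(en/d)$. One could suspect that the logarithm is real, since \citet{CPZ} proved that the log-likelihood ratio statistic is of order $d\log(en/d)$ in the worst case when $d\ge3$. We shall see that the minimax rate is nevertheless $d/n$.

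We work in the framework of \citet{BC}. The pairs $(W_i,Y_i)$ are independent and otherwise arbitrary. Their conditional distributions $\gQ\et$ are approximated by $\gR_\bg$, where $\{R_\gamma\}$ is an exponential family and the regression function $\bg$ varies in a class $\bG$. The loss $\gh^2$ is a sum of $n$ squared Hellinger distances. The main theorem of Baraud and Chen states that if $\bG$ is VC-subgraph with dimension at most $V$, a $\rho$-estimator satisfies, with probability at least $1-e^{-\xi}$,
\begin{equation}\label{eq-BC}
\gh^2(\gQ\et,\gR_{\widehat\bg})\le C\Big[\inf_{\bg\in\bG}\gh^2(\gQ\et,\gR_\bg)+V\Big(1+\log_+\frac nV\Big)+\xi\Big].
\end{equation}
Here and below, $C$ is a numerical constant that may change from line to line. We obtain the following results.
\begin{itemize}
\item If $\bG$ is convex of dimension $d$ and the log-likelihood is concave in $\gamma$, an estimator with values in $\bG$ satisfies
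\begin{equation}\label{eq-single}
\gh^2(\gQ\et,\gR_{\widehat\bg})\le C\Big[\inf_{\bg\in\bG}\gh^2(\gQ\et,\gR_\bg)+d+\xi\Big]
\end{equation}
with the same probability and with no assumption on the data beyond independence (Theorem~\ref{thm-main}). Concavity always holds for the natural parameter. The order $d$ is optimal for every such class (Proposition~\ref{prop-d}).
\item If either the convexity or the concavity is dropped, the logarithm in \eqref{eq-BC} may be necessary for all estimators (Proposition~\ref{prop-log}). Thus \eqref{eq-BC} cannot be improved in terms of $V$ and $n$ alone.
\item The $\rho$-estimator does not satisfy \eqref{eq-single} in general, even in Example~\ref{exa-logit} (Proposition~\ref{prop-rho}).
\item In density estimation, the analogue of \eqref{eq-single} holds for every $d$-dimensional model with a concave log-likelihood, without any VC or regularity condition (Theorem~\ref{thm-density}).
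\end{itemize}

The theory of $\rho$-estimation is due to \citet{BBS} and \citet{BB}. The first of these papers asks, for regression with i.i.d.\ errors, whether a logarithm is the price of robustness on unbounded linear models. Our proof shows that it is not when the error density is log-concave. \citet{Chen} extended \eqref{eq-BC} to model selection, with the same logarithm. The Hellinger bounds of \citet{CL} for minimum-distance estimators also rest on VC theory and carry logarithmic factors. Bounds without a logarithm are available for models of bounded metric dimension \citep{Birge}, and for the logit model under regular designs \citep{CLM}. Neither kind applies here, since the logit model may contain a large number of almost equidistant points (see Section~\ref{sect-counter}).

The closest precedents are in noiseless classification. There, the logarithm paid by empirical risk minimization was removed by majority votes \citep{Hanneke,RZ} and, for half-spaces, by a convex program \citep{BHMZ}. We borrow several ideas. A convex program is determined by $d$ of its constraints \citep{CC}, which makes it a compression scheme in the sense of \citet{LW}. Its near-feasible solutions can be counted by the random sampling argument of \citet{CS}; see \citet{CG} for the consequences with i.i.d.\ constraints. Using one estimator to confine the errors of another goes back to \citet{Simon}, and comparing candidates on blocks of data is the principle of median-of-means tournaments \citep{LM}.

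What is new is the way a noisy and possibly misspecified likelihood is turned into convex constraints. We cut the data into a number of blocks of order $d$. The likelihood of the true distribution on most blocks can then be located up to a constant factor, and this produces a list of $e^{Cd}$ candidates, one of which is good. A last step deals with covariates that are not identically distributed.

The gain is in the order of magnitude only. Our constants are much larger than those of Baraud and Chen, our estimator uses auxiliary randomization, and we make no claim of computational efficiency.

Section~\ref{sect-setting} contains the setting and examples, and Section~\ref{sect-main} the estimator and its risk bound. Uniform risk bounds and counterexamples are given in Section~\ref{sect-unif}. Section~\ref{sect-vertex} establishes a deviation inequality for the vertices of a random family of convex sets. The remaining proofs are in Section~\ref{sect-proofs}.

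\section{The statistical setting}\label{sect-setting}
The observations $X_i=(W_i,Y_i)$, $1\le i\le n$, are independent with values in a measurable product space $\sW\times\sY$. The distribution of $X_i$ is $P_i\et=Q_i\et\cdot P_{W_i}$, where $P_{W_i}$ is the distribution of $W_i$ and $Q_i\et(w)$ that of $Y_i$ given $W_i=w$. All of these are unknown. We write $\gQ\et=(Q_1\et,\ldots,Q_n\et)$ and $h^2(P,P')=\frac12\int(\sqrt{dP}-\sqrt{dP'})^2$.

Let $\nu$ be a $\sigma$-finite measure on $\sY$ and $S$ a measurable function that is not $\nu$-a.e.\ constant. Let $I$ be a non-degenerate interval on which $A(\theta)=\log\int e^{\theta S}d\nu$ is finite, and $Q_\theta=e^{\theta S-A(\theta)}\cdot\nu$ for $\theta\in I$. Given a continuous and strictly monotone map $u$ from an interval $J$ onto $I$, we set
\[
R_\gamma=Q_{u(\gamma)}=r_\gamma\cdot\nu,\qquad r_\gamma(y)=e^{u(\gamma)S(y)-A(u(\gamma))},\qquad\gamma\in J.
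\]
For a measurable function $\bg:\sW\to J$, let $P_{i,\bg}=R_\bg\cdot P_{W_i}$. The loss is
\[
\gh^2(\gQ\et,\gR_\bg)=\sum_{i=1}^n\int_\sW h^2\big(Q_i\et(w),R_{\bg(w)}\big)dP_{W_i}(w)=\sum_{i=1}^nh^2(P_i\et,P_{i,\bg}).
\]
We equip $J$ with the distance $\delta(\gamma,\gamma')=h(R_\gamma,R_{\gamma'})\le1$. Since
\[
h^2(Q_\theta,Q_{\theta'})=1-\exp\Big[A\Big(\frac{\theta+\theta'}2\Big)-\frac{A(\theta)+A(\theta')}2\Big]
\]
and $A$ is continuous and convex on $I$, the distance $\delta$ is continuous and
\begin{equation}\label{eq-mono}
\delta(\gamma_2,\gamma_3)\le\delta(\gamma_1,\gamma_4)\quad\text{whenever }\gamma_1\le\gamma_2\le\gamma_3\le\gamma_4.
\end{equation}

Our two assumptions bear on the model and not on the data. We allow several classes of regression functions, as this costs nothing in the proofs.

\begin{ass}\label{ass-conc}
For all $y\in\sY$, $\gamma\mapsto\log r_\gamma(y)$ is concave on $J$.
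\end{ass}

\begin{ass}\label{ass-conv}
$\{\bG_m,\;m\in\cM\}$ is an at most countable family of non-empty convex sets of measurable functions from $\sW$ to $J$. The affine hull of $\bG_m$ has dimension at most $d_m$, where $d_m\ge1$ is an integer. Weights $\Delta_m\ge0$ are given such that $\sum_me^{-\Delta_m}\le1$.
\end{ass}

For a single class $\bG$ we write $d$ for $d_m$ and take $\Delta_m=0$.

\subsection{Examples}
\begin{exa}[Canonical link]
If $u$ is the identity, Assumption~\ref{ass-conc} holds for every exponential family. One may take for $\bG$ all the functions with values in $I$ in a $d$-dimensional linear space, or any convex subset of these. A non-convex subset can be replaced by its convex hull. This includes the Gaussian, logit, Poisson and exponential multiplicative regressions.
\end{exa}

\begin{exa}[Other links]
Assumption~\ref{ass-conc} holds for Bernoulli distributions with mean $F(\gamma)$ when $F$ and $1-F$ are log-concave, as for the probit and complementary log-log links. It holds for Poisson distributions with mean $F(\gamma)$, and for exponential distributions with rate $F(\gamma)$, when $F$ is convex and log-concave. Examples are $\gamma$ and $\gamma^2$ on $(0,+\infty)$, and $e^\gamma$ and $\log(1+e^\gamma)$ on $\R$. In particular, the three models simulated by \citet{BC} are covered.
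\end{exa}

\section{The main results}\label{sect-main}
\subsection{The estimation procedure}\label{sect-proc}
Let $\cO$ be a non-empty open convex subset of a Euclidean space. A \emph{constraint} is a convex subset of $\cO$ that is closed in $\cO$. The function
\[
\Omega(\beta)=|\beta|^2+1/\mathrm{dist}(\beta,\cO^c)
\]
(the last term is $0$ if $\cO^c=\varnothing$) is strictly convex on $\cO$ and has compact sublevel sets. It therefore has a unique minimizer $s(K)$ on each non-empty constraint $K$. The \emph{vertices} of a finite family of constraints are the points $s(K)$, where $K$ is the intersection of a subfamily and is non-empty. The empty subfamily has intersection $\cO$.

We parametrize the relative interior of $\bG_m$ by an affine bijection $\beta\mapsto\bg_\beta$ defined on an open convex set $\cO_m$ of dimension at most $d_m$. The sets $\cO_m$ are regarded as disjoint, and we put $p_\beta(w,y)=r_{\bg_\beta(w)}(y)$.

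Draw i.i.d.\ variables $U_1,\ldots,U_n$, uniform on $[0,6)$ and independent of the data, and form the three groups $G_j=\{i:\;2j-2\le U_i<2j\}$, $j\in\{1,2,3\}$. The first two steps build a preliminary estimator from $G_1$. They use the sets $L=\{i:\;U_i<1\}$ and $L'=G_1\setminus L$.

\subsubsection*{Step 1: lists of candidates}
Fix $m\in\cM$ and an integer $\ell\ge2d_m$. For $b\in\{1,\ldots,8\ell\}$ and $t\in\Z\cup\{+\infty\}$, define
\[
L_b=\Big\{i:\;\frac{b-1}{8\ell}\le U_i<\frac b{8\ell}\Big\},\qquad
K_b(t)=\Big\{\beta\in\cO_m:\;\prod_{i\in L_b}p_\beta(X_i)\ge e^{22t}\Big\}.
\]
By Assumption~\ref{ass-conc}, $K_b(t)$ is a constraint. A vector $\gt=(t_1,\ldots,t_{8\ell})$ is \emph{admissible} if
\begin{itemize}
\item some point belongs to at least $7\ell$ of the sets $K_b(t_b)$, and
\item no point belongs to more than $\ell$ of the sets $K_b(t_b+2)$.
\end{itemize}
Let $\widehat\gt$ be the first admissible vector in a fixed enumeration, or $0$ if there is none. The list $\sL_{m,\ell}$ is the set of vertices of the family
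\[
\big\{K_b(\widehat t_b+v),\;1\le b\le8\ell,\;v\in\{-1,0,1\}\big\}.
\]
As the three constraints of a block are nested, $|\sL_{m,\ell}|\le4^{8\ell}\le e^{12\ell}$.

\subsubsection*{Step 2: selection of a candidate}
Let $\sL$ be the union of all the lists and $\omega(\beta)=\min\{\Delta_m+13\ell:\;\beta\in\sL_{m,\ell}\}$, so that $\sum_{\beta\in\sL}e^{-\omega(\beta)}\le1$. We select from $\sL$ by penalized $\rho$-estimation on $L'$, as in \citet{BB}. Let $\psi(x)=(x-1)/(x+1)$ and $\psi(+\infty)=1$. With the conventions $0/0=1$ and $a/0=+\infty$ for $a>0$, set
\begin{align*}
\gT(\beta,\beta')&=\frac1{25}\sum_{i\in L'}\psi\Big(\sqrt{p_{\beta'}(X_i)/p_\beta(X_i)}\Big),\\
\upsilon(\beta)&=\sup_{\beta'\in\sL}\big[\gT(\beta,\beta')-\omega(\beta')\big]+\omega(\beta).
\end{align*}
Let $\widetilde\beta_1$ be the first element of $\sL$ such that $\upsilon(\widetilde\beta_1)\le\inf_\sL\upsilon+1$.

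We define $\widetilde\beta_2$ and $\widetilde\beta_3$ in the same way, replacing $U_i$ by $U_i-2$ and $U_i-4$ modulo $6$, and write $\widetilde\bg_j=\bg_{\widetilde\beta_j}$. Note that $\widetilde\bg_j$ depends only on $U=(U_1,\ldots,U_n)$ and $(X_i)_{i\in G_j}$.

\subsubsection*{Step 3: merging the three estimators}
Fix $z_0\in J$. Given $\tau\in(0,1)$, define a grid by
\begin{align*}
z_{k+1}&=\inf\{z\in J:\;z>z_k,\ \delta(z_k,z)\ge\tau\}&&\text{for }k\ge0,\\
z_{k-1}&=\sup\{z\in J:\;z<z_k,\ \delta(z,z_k)\ge\tau\}&&\text{for }k\le0,
\end{align*}
with $\inf\varnothing=+\infty$ and $\sup\varnothing=-\infty$. By continuity of $\delta$, consecutive finite grid points are at distance $\tau$ and the grid does not accumulate in $J$. Each $\gamma\in J$ thus has a unique index $k=c_\tau(\gamma)$ such that $z_k\le\gamma<z_{k+1}$. We set $J_\tau(k)=J\cap[z_{k-2},z_{k+3}]$.

Draw $\tau_1,\ldots,\tau_n$ in $(0,1)$, independent of each other and of everything else, with $\tau_i^2$ uniformly distributed. For $i\in G_j$, let $a<a'$ be the two labels other than $j$. We say that $i$ is \emph{retained} if
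\[
\big|c_{\tau_i}(\widetilde\bg_a(W_i))-c_{\tau_i}(\widetilde\bg_{a'}(W_i))\big|\le1.
\]
We put $J_i=J_{\tau_i}\big(c_{\tau_i}(\widetilde\bg_a(W_i))\big)$ if $i$ is retained, and $J_i=J$ otherwise.

For each $m$, let $E_m$ be a largest subset of $\{1,\ldots,n\}$ for which the constraint
\[
F_m=\{\beta\in\cO_m:\;\bg_\beta(W_i)\in J_i\text{ for all }i\in E_m\}
\]
is non-empty, and set $\widehat\beta_m=s(F_m)$ and $N_m=n-|E_m|$. Finally, let $\widehat m$ minimize $N_m+d_m+\Delta_m$. Our estimator is
\[
\widehat\bg=\bg_{\widehat\beta_{\widehat m}}\in\bG_{\widehat m}.
\]
Ties are broken according to fixed enumerations. The underlying probability space is assumed to be complete, so that the quantities above are measurable by the measurable projection theorem.

\subsection{The performance of $\widehat\bg$}
\begin{thm}\label{thm-main}
There is a numerical constant $C$ with the following property. Under Assumptions~\ref{ass-conc} and~\ref{ass-conv}, for all distributions of the independent pairs $X_1,\ldots,X_n$ and all $\xi>0$, with probability at least $1-e^{-\xi}$,
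\begin{equation}\label{eq-main}
\gh^2(\gQ\et,\gR_{\widehat\bg})\le C\inf_{m\in\cM}\Big[\inf_{\bg\in\bG_m}\gh^2(\gQ\et,\gR_\bg)+d_m+\Delta_m+\xi\Big].
\end{equation}
In particular, \eqref{eq-single} holds for a single class.
\end{thm}

The probability refers to the data and the auxiliary variables together. The estimator does not depend on $\xi$, so that integration gives the same bound for the expected loss, without the term $\xi$.

The approximation term expresses robustness. Suppose that $P_i\et=(1-\alpha_i)P_{i,\bg}+\alpha_iP_i'$ for some $\bg\in\bG$ and arbitrary distributions $P_i'$, where the $\alpha_i$ may equal $1$. The approximation term is then at most $2\sum_i\alpha_i$ and the risk is at most $C(d+\sum_i\alpha_i)$.

The randomization can be removed if the estimator is not required to belong to one of the classes.

\begin{cor}\label{cor-det}
Let $\check\bg(w)$ be the smallest median of the conditional distribution of $\widehat\bg(w)$ given $X_1,\ldots,X_n$. Then $\check\bg$ also satisfies Theorem~\ref{thm-main}.
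\end{cor}

\subsection{From exponential families to concave log-likelihoods}
The proof of Theorem~\ref{thm-main} uses only three properties of the family: the log-concavity and upper semicontinuity of $\gamma\mapsto r_\gamma(y)$, the continuity of $\delta$, and \eqref{eq-mono}. They also hold for $r_\gamma(y)=\varphi(y-\gamma)$ when $\varphi$ is an upper semicontinuous log-concave density on $\R$. Indeed, $1-\delta^2(\gamma,\gamma')$ is then a continuous, even and log-concave function of $\gamma-\gamma'$. Hence \eqref{eq-main} holds for linear regression with, for instance, Laplace, uniform or exponential errors.

Steps 1 and 2 do not use the regression structure at all, and they yield the following result.

\begin{thm}\label{thm-density}
Let $\cO\subset\R^d$ be open and convex, and let $P_\beta=p_\beta\cdot\mu$, $\beta\in\cO$, be probabilities dominated by a $\sigma$-finite measure $\mu$. Assume that $(\beta,x)\mapsto p_\beta(x)\in[0,+\infty)$ is measurable and that $\beta\mapsto p_\beta(x)$ is log-concave and upper semicontinuous for all $x$. If $X_1,\ldots,X_n$ are independent with arbitrary distributions $P_1\et,\ldots,P_n\et$, then for all $\xi>0$, with probability at least $1-e^{-\xi}$,
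\[
\sum_{i=1}^nh^2(P_i\et,P_{\widetilde\beta_1})\le C\Big[\inf_{\beta\in\cO}\sum_{i=1}^nh^2(P_i\et,P_\beta)+d+\xi\Big].
\]
\end{thm}

Every $d$-dimensional exponential family with an open convex set of natural parameters can therefore be estimated robustly at the rate $d/n$. Since $\widetilde\beta_1$ depends on the functions $\beta\mapsto p_\beta(X_i)$ but not on $\mu$, the theorem also covers multiparameter regressions, such as the multinomial logit model, with i.i.d.\ covariates of unknown distribution. We have not extended Step 3 to such models.

\section{Uniform risk bounds}\label{sect-unif}
In this section the $W_i$ are i.i.d.\ with distribution $P_W$. The lower bounds apply to all estimators of $\gQ\et$, randomized or not, even if $P_W$ is known.

\subsection{Linear, sparse and H\"older classes}
The term $d$ in \eqref{eq-single} cannot be reduced for any class.

\begin{prop}\label{prop-d}
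Let $\bG$ be convex with an affine hull of dimension $d\ge1$. There exists $P_W$ such that, for $n$ large enough, every estimator $\widetilde\gQ$ satisfies $\sup_{\bg\in\bG}\E_\bg[\gh^2(\gR_\bg,\widetilde\gQ)]\ge d/128$.
\end{prop}

For variable selection, let $\sW=\R^p$ and $J=\R$. To each non-empty $m\subset\{1,\ldots,p\}$ associate the linear forms in the variables of $m$ and the weight $\Delta_m=|m|[1+\log(ep/|m|)]$. Under Assumption~\ref{ass-conc}, if the regression function is linear in $k\ge1$ unknown variables, Theorem~\ref{thm-main} bounds the risk by $Ck\log(ep/k)$. There is no $\log n$ and no condition on the design.

Now let $\sW=[0,1]$ and use the natural parameter. For $D\ge1$, let $\bG_D$ be the set of $I$-valued functions that are constant on each of the $D$ intervals of the regular partition, and $\Delta_D=D$. Denote the resulting estimator by $\widehat\bt$.

\begin{cor}\label{cor-holder}
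Assume that $Q_i\et=Q_{\bt\et}$ for all $i$ and that, for some $a,B>0$ and all $w,w'$, $h^2(Q_{\bt\et(w)},Q_{\bt\et(w')})\le B|w-w'|^a$. Then, whatever $P_W$,
\[
\frac1n\E\big[\gh^2(\gQ\et,\gQ_{\widehat\bt})\big]\le C\Big[B^{\frac1{1+a}}n^{-\frac a{1+a}}+\frac1n\Big].
\]
\end{cor}

Indeed, the approximation term of $\bG_D$ is at most $nBD^{-a}$, and it suffices to take $D=\lceil(Bn)^{1/(1+a)}\rceil$ in \eqref{eq-main}. For the $\alpha$-H\"older classes of \citet[Section~4]{BC}, one has $a=2\alpha$ under a variance-stabilizing parametrization and $a=\alpha$ for Poisson distributions parametrized by their means. We obtain the rates $n^{-2\alpha/(1+2\alpha)}$ and $n^{-\alpha/(1+\alpha)}$. They match the lower bounds of that paper, with no logarithmic gap and without knowledge of $\alpha$.

\subsection{Two counterexamples}\label{sect-counter}
Let $\sW=\{1,\ldots,k\}\times\R$. Let $\gS_k$ be the $3k$-dimensional space of the functions on $\sW$ that are polynomials of degree at most $2$ on each of the $k$ lines.

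\begin{prop}\label{prop-log}
Let $\theta_0<\theta_1$ be interior points of the natural parameter set of an exponential family, and let $u$ be an increasing bijection from $\R$ onto $(\theta_0,\theta_1)$. There is $c>0$, depending only on $Q_{\theta_0}$ and $Q_{\theta_1}$, such that for all $n\ge k\ge1$ there exists $P_W$ for which every estimator satisfies
\[
\sup_{\bg\in\gS_k}\E_\bg\big[\gh^2(\gR_\bg,\widetilde\gQ)\big]\ge ck\log(en/k).
\]
\end{prop}

This model satisfies Assumption~\ref{ass-conv}. Written with the natural parameter, it satisfies Assumption~\ref{ass-conc} and its class $u\circ\gS_k$ is VC-subgraph with dimension at most $3k+1$. So neither assumption can be omitted from Theorem~\ref{thm-main}, and \eqref{eq-BC} is sharp for general VC-subgraph classes in every exponential family. The phenomenon is the one found by \citet{MN} in classification with bounded noise.

We turn to the estimator of \citet{BC}. Given a countable dense subset $\boldsymbol\Theta$ of the class, it is any measurable element of a random set $\mathscr E\subset\boldsymbol\Theta$. Writing $q_\bt(w,y)$ for the density of $Q_{\bt(w)}$ at $y$, this set contains every $\bt\in\boldsymbol\Theta$ such that
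\begin{equation}\label{eq-rho}
\sup_{\bt'\in\boldsymbol\Theta}\sum_{i=1}^n\psi\Big(\sqrt{q_{\bt'}(X_i)/q_\bt(X_i)}\Big)\le1.
\end{equation}

\begin{prop}\label{prop-rho}
Consider logit regression on $\gS_k$, and let $\boldsymbol\Theta$ consist of the elements with rational coefficients. For all $n\ge k\ge1$ there exist $P_W$, $\bt\et\in\boldsymbol\Theta$ and a measurable element $\widetilde\bt$ of $\mathscr E$ such that
\[
\E_{\bt\et}\big[\gh^2(\gQ_{\bt\et},\gQ_{\widetilde\bt})\big]\ge ck\log(en/k),
\]
where $c>0$ is a numerical constant.
\end{prop}

In the same model, Theorem~\ref{thm-main} gives a risk of at most $Ck$.

\section{A deviation bound over the vertices of a random family of convex sets}\label{sect-vertex}
Here $\cO$ is an open convex set of dimension at most $d$. The following result replaces the VC bound on empirical processes. It is uniform over the vertices only, which is why it contains no logarithm.

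\begin{thm}\label{thm-vertex}
Let $Z_1,\ldots,Z_n$ be independent. For each $i$ and $v\in\{-1,0,1\}$, let $K_{i,v}(z)$ be a constraint depending measurably on $z$. Let $0\le f_i\le g_i\le1$ be measurable functions of $(\beta,z)$ such that, for all $\beta\in\cO$,
\[
g_i(\beta,z)=1\ \text{ if }\beta\notin\bigcap_vK_{i,v}(z),\qquad\E[g_i(\beta,Z_i)]\le25\,\E[f_i(\beta,Z_i)].
\]
Set $\overline g(\beta)=\sum_i\E[g_i(\beta,Z_i)]$. For all $\xi>0$, with probability at least $1-e^{-\xi}$, every vertex $\beta$ of the family $\{K_{i,v}(Z_i)\}$ satisfies
\[
\overline g(\beta)\le100\sum_{i=1}^nf_i(\beta,Z_i)+2\cdot10^4\,(12d+\xi).
\]
\end{thm}

We first recall two classical facts, the second being the argument of \citet{CS}.

\begin{lem}\label{lem-helly}
Consider a finite family of constraints and its set of vertices $\cV$.

{\rm(i)} If a subfamily has a non-empty intersection $K$, then $s(K)=s(K')$, where $K'$ is the intersection of at most $d$ members of this subfamily.

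{\rm(ii)} If $N(\beta)$ is the number of members of the family that do not contain $\beta$, then $\sum_{\beta\in\cV}(1-q)^{N(\beta)}\le q^{-d}$ for all $q\in(0,1)$.
\end{lem}

\begin{proof}
Let $\beta=s(K)$. The convex set $D=\{\Omega<\Omega(\beta)\}$ and the members of the subfamily have an empty intersection. By Helly's theorem, so do at most $d+1$ of these sets. One of them is $D$, since the others contain $\beta$. The intersection $K'$ of the remaining ones contains $\beta$ and misses $D$, which proves (i).

For (ii), keep each member of the family independently with probability $q$, and let $K$ be the intersection of those that are kept. Fix $\beta\in\cV$ and at most $d$ members that determine it as in (i). Suppose that these are kept and that none of the $N(\beta)$ members excluding $\beta$ is kept. Then $K\ne\varnothing$ and $s(K)=\beta$. This has probability at least $q^d(1-q)^{N(\beta)}$, and the events corresponding to distinct vertices are disjoint.
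\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-vertex}]
Let $Z'$ be an independent copy of $Z=(Z_1,\ldots,Z_n)$. Let $\cV(Z)$ and $\cV(Z,Z')$ be the sets of vertices of the corresponding families of $3n$ and $6n$ constraints. Put $\phi_i=g_i-50f_i$, so that $|\phi_i|\le50g_i$. We write $f,g,\phi$ for the sums over $i$ of $f_i,g_i,\phi_i$ at $(\beta,Z_i)$, and $g',\phi'$ for the same sums at $(\beta,Z_i')$.

Let $\lambda=10^{-4}$ and let $\varepsilon_i$ be i.i.d.\ Rademacher variables. For fixed $\beta$, $Z$ and $Z'$,
\[
\E_\varepsilon\exp\Big[\lambda\sum_{i=1}^n\varepsilon_i\big(\phi_i(\beta,Z_i)-\phi_i(\beta,Z_i')\big)\Big]\le e^{2500\lambda^2(g+g')}=e^{\lambda(g+g')/4}.
\]
Exchanging $Z_i$ and $Z_i'$ leaves $\cV(Z,Z')$, $g+g'$ and the distribution of $(Z,Z')$ unchanged. Moreover, at most $3(g+g')$ of the $6n$ constraints exclude $\beta$. By Lemma~\ref{lem-helly} with $q=1-e^{-\lambda/12}\ge e^{-12}$,
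\[
\E\sum_{\beta\in\cV(Z,Z')}e^{\lambda[\phi-\phi'-(g+g')/2]}\le\E\sum_{\beta\in\cV(Z,Z')}e^{-\lambda(g+g')/4}\le e^{12d}.
\]
We restrict the sum on the left to $\cV(Z)\subset\cV(Z,Z')$ and apply Jensen's inequality with respect to $Z'$. For fixed $\beta$ we have $\E[\phi']\le-\overline g(\beta)$, $\E[g']=\overline g(\beta)$ and $\phi-g/2\ge-50f$. Hence
\[
\E\sum_{\beta\in\cV(Z)}e^{\lambda[\overline g(\beta)/2-50f]}\le e^{12d},
\]
and Markov's inequality gives the result.
\end{proof}

\section{Proofs}\label{sect-proofs}
We shall use twice the fact that a sum $N$ of independent Bernoulli variables satisfies $\E[e^N]\le e^{2\E[N]}$, so that
\begin{equation}\label{eq-chernoff}
\P\big[N>2\E[N]+\xi\big]\le e^{-\xi}.
\end{equation}

\subsection{A preliminary result}
We first analyze Steps 1 and 2 in a setting that contains those of Theorems~\ref{thm-main} and~\ref{thm-density}. The $X_i$ are independent with distributions $P_i\et$. Each $p_\beta$ is a probability density with respect to each of the $\sigma$-finite measures $\mu_1,\ldots,\mu_n$, and $\beta\mapsto p_\beta(x)$ is log-concave and upper semicontinuous on each $\cO_m$. In Theorem~\ref{thm-main}, $\mu_i=P_{W_i}\otimes\nu$. We write $h_i^2(\beta)=h^2(P_i\et,p_\beta\cdot\mu_i)$.

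\begin{prop}\label{prop-pilot}
Let $m\in\cM$, $\overline\beta\in\cO_m$, $\overline H=\sum_{i=1}^nh_i^2(\overline\beta)$ and $\xi>0$. For each $j\in\{1,2,3\}$, with probability at least $1-4e^{-\xi}$,
\[
\sum_{i\notin G_j}h_i^2(\widetilde\beta_j)\le C\big[\overline H+d_m+\Delta_m+\xi\big].
\]
\end{prop}

By symmetry we may take $j=1$. We set
\[
\ell=\lceil2d_m+12\overline H+\xi\rceil\qquad\text{and}\qquad H(\beta)=\sum_{i\notin L}h_i^2(\beta).
\]

\begin{lem}\label{lem-list}
With probability at least $1-3e^{-\xi}$, the list $\sL_{m,\ell}$ contains a point $\beta$ such that $H(\beta)\le2544\,\ell$.
\end{lem}

\begin{proof}
Let $p_i\et$ be the density with respect to $\mu_i$ of the absolutely continuous part of $P_i\et$. We set it equal to $+\infty$ on a $\mu_i$-null set that carries the singular part. Then $p_i\et(X_i)>0$ a.s.\ and, for all $\beta$,
\begin{equation}\label{eq-lr}
\E\Big[\frac{p_\beta(X_i)}{p_i\et(X_i)}\Big]\le1,\qquad\E\Bigg[\sqrt{\frac{p_\beta(X_i)}{p_i\et(X_i)}}\Bigg]=1-h_i^2(\beta).
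\end{equation}
For each block define
\[
\Lambda_b(\beta)=\prod_{i\in L_b}\frac{p_\beta(X_i)}{p_i\et(X_i)},\qquad
t_b\et=\Big\lfloor\frac1{22}\Big(\sum_{i\in L_b}\log p_i\et(X_i)-2\Big)\Big\rfloor\in\Z\cup\{+\infty\}.
\]
For $\beta\in\cO_m$ and $v\in\Z$ we have
\begin{equation}\label{eq-levels}
\begin{aligned}
\Lambda_b(\beta)\ge e^{-2}&\;\Longrightarrow\;\beta\in K_b(t_b\et),\\
\beta\in K_b(t_b\et+v)&\;\Longrightarrow\;\Lambda_b(\beta)\ge e^{22v-24}.
\end{aligned}
\end{equation}

\emph{The point $\overline\beta$ satisfies most constraints.} Given $U$, the blocks are independent. By \eqref{eq-lr},
\[
\E\Big[\Big(1-\sqrt{\Lambda_b(\overline\beta)}\Big)^2\,\Big|\,U\Big]\le2\Big[1-\prod_{i\in L_b}\big(1-h_i^2(\overline\beta)\big)\Big]\le2\sum_{i\in L_b}h_i^2(\overline\beta).
\]
Since $2(1-e^{-1})^{-2}\le6$, Markov's inequality gives $\P[\Lambda_b(\overline\beta)<e^{-2}|U]\le6\sum_{i\in L_b}h_i^2(\overline\beta)$. By \eqref{eq-chernoff}, \eqref{eq-levels} and the choice of $\ell$, with probability at least $1-e^{-\xi}$,
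\begin{equation}\label{eq-E1}
\overline\beta\in K_b(t_b\et)\quad\text{for all but at most $\ell$ values of $b$.}
\end{equation}

\emph{A union bound over the bases.} Consider the pairs $E_0\subset E\subset\{1,\ldots,8\ell\}$ with $|E_0|\le d_m$. There are at most $3^{8\ell}\le e^{9\ell}$ of them. For $v\in\{0,2\}$, let $\beta_{E_0}^{v}=s\big(\bigcap_{b\in E_0}K_b(t_b\et+v)\big)$ if this intersection is non-empty, and $\beta_{E_0}^v=s(\cO_m)$ otherwise.

Condition on the sets $L_b$, $b\in E_0$, and on the observations they contain. This fixes $\beta_{E_0}^v$. For $i$ outside the union $L_{E_0}$ of these sets, the pairs $(U_i,X_i)$ remain independent, and $X_i$ has distribution $P_i\et$ and is independent of $U_i$. Each such $i$ falls in a block indexed by $E\setminus E_0$ with the same probability $\pi\ge|E\setminus E_0|/(48\ell)$. By \eqref{eq-lr}, the conditional expectation of $\prod_{b\in E\setminus E_0}\Lambda_b(\beta_{E_0}^2)$ is at most $1$, and that of $\prod_{b\in E\setminus E_0}\Lambda_b^{1/2}(\beta_{E_0}^0)$ equals
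\[
\prod_{i\notin L_{E_0}}\big(1-\pi h_i^2(\beta_{E_0}^0)\big)\le\exp\Big[-\pi\sum_{i\notin L_{E_0}}h_i^2(\beta_{E_0}^0)\Big].
\]
The last sum is at least $H(\beta_{E_0}^0)$, because $L_{E_0}\subset L$. By Markov's inequality, with probability at least $1-2e^{-\ell}\ge1-2e^{-\xi}$, all the pairs satisfy
\begin{gather}
\prod_{b\in E\setminus E_0}\Lambda_b(\beta_{E_0}^2)<e^{10\ell},\label{eq-E2}\\
\exp\Big[\frac{|E\setminus E_0|}{48\ell}H(\beta_{E_0}^0)\Big]\prod_{b\in E\setminus E_0}\Lambda_b^{1/2}(\beta_{E_0}^0)<e^{10\ell}.\label{eq-E3}
\end{gather}
From now on we assume that \eqref{eq-E1}, \eqref{eq-E2} and \eqref{eq-E3} hold.

\emph{The vector $\gt\et$ is admissible.} The first requirement follows from \eqref{eq-E1}. Suppose that $K=\bigcap_{b\in E}K_b(t_b\et+2)$ is non-empty for some $E$ with $|E|>\ell$. By Lemma~\ref{lem-helly}, $s(K)=\beta_{E_0}^2$ for some $E_0\subset E$ with $|E_0|\le d_m\le\ell/2$. By \eqref{eq-levels}, the product in \eqref{eq-E2} is then at least $e^{20|E\setminus E_0|}\ge e^{10\ell}$, a contradiction.

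\emph{Admissible vectors are close to each other.} Let $\gt$ and $\gt'$ be admissible and $D=\{b:\;t_b'\ge t_b+2\}$. Some point belongs to $K_b(t_b')\subset K_b(t_b+2)$ for at least $|D|-\ell$ values of $b\in D$. Hence $|D|\le2\ell$. We apply this to $\widehat\gt$ and $\gt\et$ in both orders. It follows that, for at least $4\ell$ values of $b$, the numbers $\widehat t_b$ and $t_b\et$ are finite and differ by at most $1$.

\emph{Conclusion.} Let $E$ be the set of those values of $b$ for which, in addition, $\overline\beta\in K_b(t_b\et)$. Then $|E|\ge3\ell$ by \eqref{eq-E1}, and the point $\beta=s\big(\bigcap_{b\in E}K_b(t_b\et)\big)$ is well defined and belongs to $\sL_{m,\ell}$. By Lemma~\ref{lem-helly}, $\beta=\beta_{E_0}^0$ for some $E_0\subset E$ with $|E_0|\le d_m$, so that $|E\setminus E_0|\ge2\ell$. By \eqref{eq-levels}, the product in \eqref{eq-E3} is at least $e^{-12\cdot8\ell}$. Therefore $H(\beta)/24\le106\,\ell$.
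\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-pilot}]
We use Proposition~3 of \citet{BB}. It states that, whatever $P_i\et$, the variable $\psi_i=\psi\big(\sqrt{p_{\beta'}(X_i)/p_\beta(X_i)}\big)$ satisfies
\[
\E[\psi_i]\le4h_i^2(\beta)-\tfrac38h_i^2(\beta'),\qquad\E[\psi_i^2]\le3\sqrt2\,\big[h_i^2(\beta)+h_i^2(\beta')\big].
\]
Consequently, $\E[\psi_i]+\E[\psi_i^2]/25\le5h_i^2(\beta)-h_i^2(\beta')/5$.

Condition on $L$ and $(U_i,X_i)_{i\in L}$. This fixes $\sL$, $\omega$ and $H$, and each $i\notin L$ belongs to $L'$ independently with probability $1/5$. Since $e^x\le1+x+x^2$ for $|x|\le1$, for all $\beta,\beta'\in\sL$,
\begin{align*}
\E\big[e^{\gT(\beta,\beta')}\big]&\le\prod_{i\notin L}\Big[1+\frac1{125}\Big(\E[\psi_i]+\frac{\E[\psi_i^2]}{25}\Big)\Big]\\
&\le\exp\Big[\frac{H(\beta)}{25}-\frac{H(\beta')}{625}\Big].
\end{align*}
Let $\beta^\dagger$ minimize $H$ over $\sL_{m,\ell}$. As $\sum_\sL e^{-\omega}\le1$, with probability at least $1-e^{-\xi}$,
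\[
\gT(\beta^\dagger,\beta')-\omega(\beta')\le\frac{H(\beta^\dagger)}{25}-\frac{H(\beta')}{625}+\xi\quad\text{for all }\beta'\in\sL.
\]
On this event, $\upsilon(\beta^\dagger)\le x$, where $x=H(\beta^\dagger)/25+\xi+\omega(\beta^\dagger)$. Since $\gT$ is antisymmetric, we also have
\[
\upsilon(\widetilde\beta_1)\ge\gT(\widetilde\beta_1,\beta^\dagger)-\omega(\beta^\dagger)+\omega(\widetilde\beta_1)\ge\frac{H(\widetilde\beta_1)}{625}-x.
\]
Hence $H(\widetilde\beta_1)\le625(2x+1)$. The result follows from Lemma~\ref{lem-list}, the bound $\omega(\beta^\dagger)\le\Delta_m+13\ell$ and the inclusion $L\subset G_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
We need two properties of the grid:
\begin{equation}\label{eq-grid1}
\delta(\gamma,\gamma')<\tau\;\Longrightarrow\;|c_\tau(\gamma)-c_\tau(\gamma')|\le1
\end{equation}
and, whenever $|c_\tau(\gamma')-k|\le1$,
\begin{equation}\label{eq-grid2}
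\{\gamma\in J:\;\delta(\gamma,\gamma')<\tau\}\subset J_\tau(k)\subset\{\gamma\in J:\;\delta(\gamma,\gamma')\le5\tau\}.
\end{equation}
If the indices of $\gamma$ and $\gamma'$ differ by at least $2$, two consecutive grid points lie between them, and \eqref{eq-mono} gives \eqref{eq-grid1}. The first inclusion in \eqref{eq-grid2} follows. For the second, $J_\tau(k)$ contains $\gamma'$ and is the union of at most five adjacent intervals, each of $\delta$-diameter at most $\tau$ by \eqref{eq-mono}.

Every element of $\bG_m$ is a pointwise limit of elements of its relative interior, and $\delta$ is continuous and bounded. We may therefore fix $\overline m\in\cM$ and $\overline\bg=\bg_{\overline\beta}$, with $\overline\beta\in\cO_{\overline m}$, such that
\[
\Xi=\gh^2(\gQ\et,\gR_{\overline\bg})+d_{\overline m}+\Delta_{\overline m}+\xi
\]
is at most twice the infimum in \eqref{eq-main}. By Proposition~\ref{prop-pilot} and the triangle inequality, with probability at least $1-12e^{-\xi}$,
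\begin{equation}\label{eq-P1}
\sum_{i\notin G_a}h^2(P_{i,\overline\bg},P_{i,\widetilde\bg_a})\le C\Xi\quad\text{for }a\in\{1,2,3\}.
\end{equation}

\emph{Few indices are discarded.} Let $M_a$ be the number of $i\notin G_a$ such that $\tau_i\le2\delta(\overline\bg(W_i),\widetilde\bg_a(W_i))$. Given $U$ and $(X_i)_{i\in G_a}$, this is a sum of independent Bernoulli variables whose mean is at most four times the left-hand side of \eqref{eq-P1}. By \eqref{eq-chernoff}, outside a further event of probability at most $3e^{-\xi}$,
\[
M=M_1+M_2+M_3\le C\Xi.
\]
An index $i$ that is counted in none of the $M_a$ is retained, by \eqref{eq-grid1}, and satisfies $\overline\bg(W_i)\in J_i$, by \eqref{eq-grid2}. So at most $M$ indices are not retained, and $N_{\overline m}\le M$. By the definition of $\widehat m$,
\begin{equation}\label{eq-P2}
M+N_{\widehat m}+d_{\widehat m}+\Delta_{\widehat m}\le C\Xi.
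\end{equation}

\emph{The loss on one group.} Fix $j$ and condition on $U$ and $(X_i)_{i\notin G_j}$. The two functions $\widetilde\bg_a$ with $a\ne j$ are then fixed. The variables $Z_i=(W_i,\tau_i)$, $1\le i\le n$, are independent, with $W_i$ constant for $i\notin G_j$.

For each $i$, let $a(i)$ be the smallest label such that $a(i)\ne j$ and $i\notin G_{a(i)}$. Set $\zeta_i=\widetilde\bg_{a(i)}(W_i)$, which is a fixed function of $Z_i$. For $m\in\cM$, $\beta\in\cO_m$ and $v\in\{-1,0,1\}$, define
\begin{gather*}
K_{i,v}(Z_i)=\big\{\beta\in\cO_m:\;\bg_\beta(W_i)\in J_{\tau_i}\big(c_{\tau_i}(\zeta_i)+v\big)\big\},\\
g_i(\beta,Z_i)=\1\{\delta(\bg_\beta(W_i),\zeta_i)\ge\tau_i\},\qquad f_i(\beta,Z_i)=\1\{\delta(\bg_\beta(W_i),\zeta_i)>5\tau_i\}.
\end{gather*}
By \eqref{eq-grid2}, $g_i=1$ outside $\bigcap_vK_{i,v}$. Since $\tau_i^2$ is uniform and $\delta\le1$,
\[
\E[g_i(\beta,Z_i)]=\E\big[\delta^2(\bg_\beta(W_i),\zeta_i)\big]=25\,\E[f_i(\beta,Z_i)].
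\]
Thus Theorem~\ref{thm-vertex} applies.

The label $a(i)$ is one of the two used at $i$ in Step 3. Hence, if $i$ is retained, $J_i=J_{\tau_i}(c_{\tau_i}(\zeta_i)+v)$ for some $v\in\{-1,0,1\}$. If $i$ is not retained, it imposes no constraint. It follows that $\widehat\beta_m$ is a vertex of the family $\{K_{i,v}(Z_i)\}$, although this family does not involve $\widetilde\bg_j$. Moreover, by \eqref{eq-grid2}, $f_i(\widehat\beta_m,Z_i)=0$ for every retained $i\in E_m$, so that $\sum_if_i(\widehat\beta_m,Z_i)\le N_m+M$.

For $i\in G_j$, the label $a(i)$ is the smallest label $a\ne j$, and $\E[g_i(\beta,Z_i)]=h^2(P_{i,\bg_\beta},P_{i,\widetilde\bg_a})$. We apply Theorem~\ref{thm-vertex} to each $m$, with $\xi+\Delta_m$ in place of $\xi$, and keep only the terms $i\in G_j$ in $\overline g$. With probability at least $1-e^{-\xi}$ this gives
\begin{equation}\label{eq-P3}
\sum_{i\in G_j}h^2(P_{i,\widehat\bg},P_{i,\widetilde\bg_a})\le100(N_{\widehat m}+M)+2\cdot10^4\,(12d_{\widehat m}+\Delta_{\widehat m}+\xi).
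\end{equation}

\emph{Conclusion.} With probability at least $1-18e^{-\xi}$, \eqref{eq-P1} and \eqref{eq-P2} hold, as does \eqref{eq-P3} for the three values of $j$. As $G_j$ and $G_a$ are disjoint, the triangle inequality gives $\sum_{i\in G_j}h^2(P_{i,\widehat\bg},P_{i,\overline\bg})\le C\Xi$. Summing over $j$, we obtain $\gh^2(\gQ\et,\gR_{\widehat\bg})\le C\Xi$. It remains to replace $\xi$ by $\xi+3$ and to use $d_{\overline m}\ge1$.\qed

\subsection{Proof of Corollary~\ref{cor-det}}
Let $\overline\bg$ and $\Xi$ be as above, $X=(X_1,\ldots,X_n)$, and let $\mathcal A$ be the event of Theorem~\ref{thm-main} with $\xi+\log4$ in place of $\xi$. By Markov's inequality, $\P[\mathcal A|X]\ge3/4$ with probability at least $1-e^{-\xi}$. In that case, for each $w$, the conditional probability that $\mathcal A$ holds and that $\check\bg(w)$ lies between $\overline\bg(w)$ and $\widehat\bg(w)$ is at least $1/4$. By \eqref{eq-mono},
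\[
\delta^2(\check\bg(w),\overline\bg(w))\le4\,\E\big[\delta^2(\widehat\bg(w),\overline\bg(w))\1_{\mathcal A}\,\big|\,X\big].
\]
Integrating with respect to $\sum_iP_{W_i}$ gives $\gh^2(\gR_{\check\bg},\gR_{\overline\bg})\le C\Xi$, and the triangle inequality concludes the proof.\qed

\subsection{Proof of Theorem~\ref{thm-density}}
The loss is at most $n$, so we may assume that $\xi\le n/18$. By Hoeffding's inequality, $|G_1|\le n/2$ with probability at least $1-e^{-n/18}\ge1-e^{-\xi}$. Choose $\overline\beta$ such that $\overline H$ exceeds its infimum by at most $1$. By Proposition~\ref{prop-pilot}, with probability at least $1-5e^{-\xi}$,
\[
\frac n2h^2(P_{\overline\beta},P_{\widetilde\beta_1})\le2\sum_{i\notin G_1}\big[h_i^2(\overline\beta)+h_i^2(\widetilde\beta_1)\big]\le C\big[\overline H+d+\xi\big].
\]
We conclude by using $\sum_ih_i^2(\widetilde\beta_1)\le2\overline H+2nh^2(P_{\overline\beta},P_{\widetilde\beta_1})$ and replacing $\xi$ by $\xi+2$.\qed

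\subsection{Proof of Proposition~\ref{prop-d}}
We follow Assouad's method. Choose $w_1,\ldots,w_d$ such that evaluation at these points maps the affine hull of $\bG$ onto $\R^d$, and let $P_W$ be uniform on them. The image of $\bG$ contains a product of $d$ non-degenerate intervals. For $n$ large enough, each interval contains two points with $\delta^2=d/(8n)$. This defines $2^d$ elements of $\bG$, on which we put the uniform prior.

Two of them that differ only at $w_l$ yield $n$-samples at squared Hellinger distance at most $1/8$, hence at total variation distance at most $1/2$. Any guess of the value at $w_l$ is therefore wrong with probability at least $1/4$. Guess the value that is closest to $\widetilde\gQ$ for the part of $\gh$ coming from $w_l$. If the guess is wrong, this part of the loss is at least $\frac14\cdot\frac nd\cdot\frac d{8n}=\frac1{32}$. Summing over $l$ gives $d/128$.\qed

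\subsection{Proof of Proposition~\ref{prop-log}}
Let $\kappa$ be the sum of the two Kullback--Leibler divergences between $Q_{\theta_0}$ and $Q_{\theta_1}$, and $\eta=h^2(Q_{\theta_0},Q_{\theta_1})$. Let $N$ be the smallest integer such that
\begin{equation}\label{eq-N}
N\ge16\qquad\text{and}\qquad N\log N\ge2\kappa n/k.
\end{equation}
Then $n/N\ge c_\kappa k\log(en/k)$ for some $c_\kappa>0$ depending only on $\kappa$. Let $P_W$ be uniform on $\{1,\ldots,k\}\times\{1,\ldots,N\}$.

For $x\in\{1,\ldots,N\}^k$, the function $v_x(j,z)=1-2(z-x_j)^2$ belongs to $\gS_k$. It equals $1$ at the points $(j,x_j)$ and is at most $-1$ on the rest of the support of $P_W$. As $\lambda\to+\infty$, $u(\lambda v_x)$ tends on this support to the function $\bt_x$ equal to $\theta_1$ at the points $(j,x_j)$ and to $\theta_0$ elsewhere. The distribution of the sample converges in total variation, and the loss is bounded and converges uniformly in $\widetilde\gQ$. It therefore suffices to bound from below the Bayes risk over the functions $\bt_x$, with $x$ uniform.

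Changing one coordinate $x_j$ changes the distribution of the sample by a Kullback--Leibler divergence $n\kappa/(kN)\le(\log N)/2$. By Fano's inequality, any guess of $x_j$ is wrong with probability at least $1/2-\log2/\log N\ge1/4$. Two values of $x_j$ are at squared distance $2n\eta/(kN)$ for the part of $\gh$ coming from line $j$. If the value closest to $\widetilde\gQ$ is wrong, this part of the loss is at least $n\eta/(2kN)$. Summing over $j$, the risk is at least $n\eta/(8N)$.\qed

\subsection{Proof of Proposition~\ref{prop-rho}}
This is a coupon collector argument, as in the lower bounds for consistent classifiers \citep{AO}. Take $N$ and $P_W$ as in the previous proof, with $\kappa=1$ in \eqref{eq-N}. Let $\lambda\ge\log(4n)$ be an integer and $\bt\et\equiv-\lambda$. With probability at least $3/4$, all the $Y_i$ vanish.

A given point of the support is unobserved with probability $(1-1/(kN))^n\ge e^{-2n/(kN)}\ge1/N$, and these events are pairwise negatively correlated. The number $Z$ of unobserved points on line $j$ thus satisfies $\E[Z]\ge1$ and $\E[Z^2]\le\E[Z]+\E[Z]^2$. Hence $\P[Z>0]\ge1/2$.

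When all the $Y_i$ vanish, define $\widetilde\bt$ on line $j$ as $\lambda[1-2(z-x_j)^2]$, where $x_j$ is the first unobserved point of the support on that line, and as $-\lambda$ if there is none. Otherwise, let $\widetilde\bt$ be the first element of $\mathscr E$. In the first case $\widetilde\bt(W_i)\le-\lambda$ for all $i$, so all the likelihood ratios in \eqref{eq-rho} are at most $1+e^{-\lambda}$. The left-hand side of \eqref{eq-rho} is then at most $ne^{-\lambda}\le1$, and $\widetilde\bt\in\mathscr E$.

For each $j$, with probability at least $1/4$, the support thus has a point on line $j$ at which $\widetilde\bt=\lambda$. At this point the squared Hellinger distance to the truth is $1-2e^{-\lambda/2}/(1+e^{-\lambda})\ge1/5$. The risk is therefore at least $k\cdot\frac14\cdot\frac n{kN}\cdot\frac15=n/(20N)$.\qed

\end{document}
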